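\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\syl}{\operatorname{Syl}}
\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Pyber's bound for intransitive groups]{Pyber's base size bound for intransitive and completely reducible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group which is primitive on each of its orbits. Every normal subgroup of $G$ imposes a counting inequality on the numbers of points that a base has in the various orbits. We show that if real numbers $x_i\ge0$ satisfy these inequalities, then some base has at most $2x_i+c$ points in the $i$th orbit, where $c$ is a universal constant. The factor $2$ is best possible, and the case of one orbit gives Pyber's base size conjecture. For a completely reducible group $H\le GL(V)$ we obtain $\beta\le b(H)\le2\beta+c$, where $\beta$ is the maximum of $\log|N|/\log|[V,N]|$ over $1\ne N\nor H$. We also prove that arbitrary maximal subgroups $M_1,\dots,M_k$ of a finite group have conjugates with trivial intersection provided that $\prod_i|N:N\cap M_i|\ge|N|^c$ for every normal subgroup $N$. With exponent $1$ this condition is necessary.
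\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set with $n$ elements. A base for $G$ is a set of points whose pointwise stabilizer is trivial, and $b(G)$ denotes the least size of a base. Counting the possible images of a base gives $b(G)\ge\log|G|/\log n$. (Logarithms are to base $2$.) In 1993 Pyber \cite{Pyber} asked whether this estimate is correct up to a constant factor for all primitive groups.

The question was answered one O'Nan--Scott type at a time. Almost simple groups were treated by Liebeck and Shalev \cite{LS99} and Benbenishty \cite{Ben}, groups of diagonal type by Gluck, Seress and Shalev \cite{GSS} and Fawcett \cite{Faw}, and the other non-affine groups by Burness and Seress \cite{BS}. Liebeck and Shalev \cite{LS1,LS2} dealt with primitive linear groups. Duyan, Halasi and Mar\'oti \cite{DHM} settled the remaining case and obtained $b(G)<45\log|G|/\log n+c$. Halasi, Liebeck and Mar\'oti \cite{HLM} improved this to
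\begin{equation}\label{eq:HLM}
b(G)\le2\frac{\log|G|}{\log n}+24,
\end{equation}
and showed that the factor $2$ cannot be lowered.

For an intransitive permutation group, or a reducible linear group, the order and the degree say little about the base size, since a normal subgroup may act on only a small part of the set. However, the counting argument applies to each normal subgroup separately. If $G$ has orbits $\Omega_1,\dots,\Omega_k$ and a base with $x_i$ points in $\Omega_i$, then
\begin{equation}\label{eq:count}
\sum_{i:\ N\text{ acts non-trivially on }\Omega_i}x_i\log|\Omega_i|\ \ge\ \log|N|
\qquad\text{for every }N\nor G.
\end{equation}
Our main result says that for primitive orbits these inequalities are essentially the only obstruction, with the same optimal factor as in the transitive case.

\begin{thm}\label{main}
There is a universal constant $c$ with the following property. Let $G$ be a permutation group which is primitive on each of its orbits $\Omega_1,\dots,\Omega_k$, and let $x_1,\dots,x_k\ge0$ be real numbers satisfying \eqref{eq:count}. Then $G$ has a base with at most $2x_i+c$ points in $\Omega_i$ for every $i$, and with none if $x_i=0$.
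\end{thm}

For $k=1$ this is \eqref{eq:HLM}, apart from the value of the additive constant. For $k>1$ the orbits cannot be treated one at a time: a composition factor may act on many orbits, and an orbit may involve many composition factors, so the available points have to be shared. The linear form of the result is as follows.

\begin{thm}\label{linear}
There is a universal constant $c$ such that every non-trivial completely reducible group $H\le GL(V)$, with $V$ finite, satisfies
\[
\beta\le b(H)\le2\beta+c,\qquad\text{where}\quad
\beta=\max_{1\ne N\nor H}\frac{\log|N|}{\log|[V,N]|}.
\]
\end{thm}

The factor $2$ is again optimal, since $H=Sp_d(q)$ has $b(H)=d$ and $\beta<(d+1)/2$.

Theorem \ref{main} takes several points from each orbit that it uses. At the cost of a larger multiplicative constant, one point from each orbit is enough.

\begin{thm}\label{maximal}
There is a universal constant $c$ such that if $M_1,\dots,M_k$ are maximal subgroups of a finite group $G$ and
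\[
\prod_{i=1}^k|N:N\cap M_i|\ge|N|^c\qquad\text{for every }N\nor G,
\]
then $M_1^{g_1}\cap\dots\cap M_k^{g_k}=1$ for some $g_1,\dots,g_k\in G$.
\end{thm}

Conversely, the conclusion implies the hypothesis with exponent $1$. Intersections of non-conjugate subgroups were studied by Anagnostopoulou-Merkouri and Burness \cite{AMB}. If all the $M_i$ are core-free, then the hypothesis reads $\prod_i|G:M_i|\ge|G|^c$, and this special case contains their Conjecture 1(i). The point of Theorem \ref{maximal} is that the cores are arbitrary.

Maximality cannot be omitted. Let $G=\alt(5)\wr E$ with $E=(\mathbb Z/u)^u$ regular, and let $H$ be the product of the simple factors indexed by the vectors with no zero coordinate. Then $|N:N\cap H|\ge|N|^{1/2}$ for all $N\nor G$, yet any $u-1$ conjugates of $H$ share a simple factor.

Our proofs depend on the Classification of Finite Simple Groups. We do not compute the constants $c$, and in particular we do not improve the number $24$ in \eqref{eq:HLM}.

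In Section 2 we list the groups of large base size from which primitive actions are built, and show that different actions of one simple group can be combined with a loss of at most a factor $2$. In Section 3 we break every action into levels, distribute the points among the chief factors by Hall's theorem, and prove Theorems \ref{main} and \ref{linear}. The passage from one level to the next follows the coloring arguments of \cite{DHM}. Theorem \ref{maximal} is proved in Section 4.

\section{Basic groups of large base size}

\subsection{Notation and first properties}

All groups are finite. The word ``bounded'' and the symbol $O(\cdot)$ refer to universal constants, and a bounded tuple is a tuple of points of bounded length. We write $[m]=\{1,\dots,m\}$, and $\cP(\Pi)$ for the power set of $\Pi$. A non-abelian simple group is identified with its group of inner automorphisms.

For a non-abelian chief factor $X$ of a group, let $\Lambda_X$ be the set of its simple direct factors. A subgroup $K$ \emph{kills} $X$ if, for each $S\in\Lambda_X$, no element of $N_K(S)$ induces a non-trivial inner automorphism of $S$.

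\begin{defin}
A group $L\le\sym(\Delta)$ is \emph{basic} in each of the following cases.
\begin{itemize}
\item $L$ is primitive of almost simple or simple diagonal type.
\item $\Delta=V$, and $L$ is $H$ or $V\rtimes H$ for a primitive irreducible group $H\le GL(V)$ over a prime field.
\item $\Delta=\cP([m])$, and $L$ is a primitive subgroup of $\sym(m)$.
\end{itemize}
Fix a sufficiently large universal constant $c_0$. A permutation group $L$ is \emph{small} if $b(L)\le c_0$, and \emph{large} if it is basic and not small.
\end{defin}

\begin{prop}\label{list}
A large group $L\le\sym(\Delta)$ has a homomorphism $\phi:L\to\aut(T)$ with $T\le\phi(L)$, where $T$ is a simple group whose order tends to infinity with $c_0$. Either $T=\alt(m)$ and one of the following holds.
\begin{enumerate}
\item[(A1)] $\Delta$ is the set of $k$-subsets of $[m]$, with $k\le m/2$.
\item[(A2)] $\Delta=\cP([m])$. Here we put $q=2$.
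\item[(A3)] $\Delta$ is the set of partitions of $[m]$ into $q\le m^{1/10}$ equal parts.
\item[(A4)] $\Delta$ consists of the functions $[m]\to A$ modulo left translation, where $A$ is a non-abelian simple or elementary abelian group of order $q\le m^{1/10}$. In the abelian case only functions with sum zero are taken. The stabilizer of the constant class lies in $\aut(A)\times\sym(m)$.
\end{enumerate}
Or $T$ is classical with natural module $W=\FF r^d$, and one of the following holds with $1\le k\le d/100$.
\begin{enumerate}
\item[(C1)] $L\le P\Gamma L(W)$ and $\Delta$ is an isometry class of $k$-subspaces of $W$.
\item[(C2)] $T=PSL(W)$ and $\Delta$ is an orbit of pairs of subspaces of dimensions $k$ and $d-k$.
\item[(C3)] $T=Sp(W)$, $r$ is even, $k=1$, and $\Delta$ is the set of quadratic forms of a given type polarizing to the symplectic form.
\item[(C4)] $\Delta=V=\FF r^k\otimes W$, and $H$ has a quasisimple normal subgroup $Q$ which covers $T$ and acts on the second factor only.
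\end{enumerate}
Except in {\rm(A4)} and {\rm(C4)}, the map $\phi$ is injective.
\end{prop}

For linear $T$ the form on $W$ is zero, and $W$ may be either of the two dual natural modules.

\begin{proof}
By \eqref{eq:HLM} we have $|L|\ge|\Delta|^{c_0/2-12}$. A primitive group of degree $m$ not containing $\alt(m)$ has a $4$-coloring with trivial stabilizer (see \cite[Lemma 2.7]{DHM}), so power sets lead to (A2). An almost simple $L$ is standard by \cite{LS99}, and is not of Lie type of bounded rank because of its order. This leads to (A1), (A3) and (C1)--(C3). If $L$ is of diagonal type with socle $A^m$ and top group $P$, then $|L|\le|A|^{m+1}|P|$. Hence $|P|>4^m$, so $P\ge\alt(m)$ by \cite{Mar}, and we have (A4).

In the linear case we use the theorem of Liebeck and Shalev \cite{LS1,LS2}, in the form of \cite[Theorem 3.17]{DHM}. For some field $F$, the group $H$ is $F$-semilinear and preserves a decomposition $V=U_1\otimes_FU_2$ with $\dim U_1<\dim U_2$. Its $F$-linear part $H^0$ projects to an almost simple subgroup of $PGL(U_2)$ whose socle $T$ is alternating or classical, and $U_2$ is the fully deleted permutation module or the natural module, with scalars extended to $F$. The index $|H:H^0|$, the field $F$ and the image of $H^0$ in $PGL(U_1)$ all have size at most $|V|$. As $|H|>|V|^3$, the kernel of $H^0\to PGL(U_1)$ contains a quasisimple normal subgroup of $H$ covering $T$. This gives (A4) or (C4).

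In every case $|\ker\phi|\le|\Delta|^4$, so $|\aut(T)|\ge|\Delta|^{c_0/2-16}$. The bounds on $q$ and $k$ follow from $|\Delta|\ge q^{m/4}$ and $|\Delta|\ge r^{kd/10}$. For such small $k$, Witt's lemma shows that a $T$-orbit of $k$-subspaces is a full isometry class.
\end{proof}

A \emph{point subgroup} of $T$ is the stabilizer of a point of $[m]$, or of a singular $1$-space of $W$ or $W^*$. The point subgroups form one or two $T$-classes, whose union is invariant under $\aut(T)$.

\begin{lem}\label{props}
Let $L$ be large.
\begin{enumerate}
\item The stabilizer of some bounded tuple kills every non-abelian chief factor of $L$ inside $\ker\phi$.
\item Every $K\le L$ with $\phi(K)\cap T=1$ has bounded base size.
\item The stabilizer of some bounded tuple normalizes a point subgroup of $T$.
\item In cases {\rm(A2)--(A4)}, the stabilizer $J$ of some bounded tuple has the following property. Every partition of $[m]$ into classes of size at most $h$ has a refinement into classes of size at most $\lceil h/q\rceil$ such that, for some $\delta\in\Delta$, each element of $J_\delta$ fixing all the old classes fixes all the new ones.
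\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is vacuous when $\phi$ is injective. In (A1), part (2) holds because $|K|\le2$, and two subsets meeting in one point give (3).

In (A2)--(A4) we find a bounded tuple such that $\phi$ is injective on its stabilizer $J$, and $J$ fixes a non-empty set $F\subseteq[m]$ pointwise. Moreover, for every ordering of $[m]\setminus F$, there will be a point $\delta$ such that $J_\delta$ preserves the coloring of $[m]\setminus F$ by position modulo $q$. This gives (2) and (3), and (4) follows by making the classes intervals. In (A2) take $F=\{1\}$.

In (A3) take a partition with parts $B_i$, $i\in\mathbb Z/q$, and a transversal $F=\{a_i\}$. Form a second partition by moving each $a_i$ to $B_{i+1}$, and a third in the same way from a transversal meeting $F$ only in $a_1$. The stabilizer of the three partitions fixes $a_1$, and then successively all the $a_i$. For $\delta$, add $a_i$ to the $i$th color class.

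In (A4) start with the constant class. Let $f$ take the value $1$ outside a set of size at most $q^3$, its other fibers having as sizes distinct positive multiples of $q$. Comparing fiber sizes shows that if $(\alpha,\pi)\in\aut(A)\times\sym(m)$ fixes the class of $f$, then $\alpha=1$ and $\pi$ fixes $f$. This gives (1). Two such functions whose supports meet in a single point force that point to be fixed, so we can take $F=\{1,2\}$. Any function on $[m]\setminus F$ extends to a function $\delta$ allowed in $\Delta$, and an element of $J$ fixing its class fixes $\delta$ itself.

In (C1)--(C3), let $T$ be defined over $\FF{q_0}$. Then $|K|\le|\out(T)|\le q_0^3$, and a non-identity element of $L$ fixes a proportion at most $4/(3q_0)\le q_0^{-1/2}$ of the points \cite{LSaxl}. So six random points form a base for $K$ with positive probability, which proves (2).

For (3) in (C1), take a singular vector $z$ and $U,U'\in\Delta$ inside $z^\perp$ such that $U+U'+\langle z\rangle$ is direct. The graph of a map $U\to\langle z\rangle$ is isometric to $U$. Thus $U+\langle z\rangle$ and $U'+\langle z\rangle$ are sums of two members of $\Delta$, and they intersect in $\langle z\rangle$. In (C2), two pairs with the same $k$-subspace exclude graph automorphisms, and the same argument applies. In (C3), if $\kappa\in\Delta$ and $\kappa(v)=0$, then $\kappa+(\,\cdot\,,v)^2\in\Delta$, and these two forms determine $v$.

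In (C4) the ring $D=\End_Q(V)\cong M_k(\FF r)$ has three generators $\alpha_i$ and is normalized by $H$. Since $k\le d$, some $v\in V$ has zero annihilator in $D$. The stabilizer $J$ of $0$, $v$ and the $\alpha_iv$ therefore centralizes $D\supseteq C_H(Q)$ and meets $\ker\phi$ trivially. This gives (1). The group $K\cap J$ is $\FF r$-linear of order at most $r^3$, so three random vectors give (2). Finally, an element of $H$ fixing $a\otimes z\ne0$ preserves $D(a\otimes z)=\FF r^k\otimes z$, which gives (3).
\end{proof}

The rest of this section is devoted to the following result, which is the source of the factor $2$.

\begin{thm}\label{joint}
Let $L_j\le\sym(\Delta_j)$, $j\in[u]$, be large groups with homomorphisms $\phi_j:L_j\to\aut(T)$ for the same simple group $T$. Let $s_j\ge0$ be integers with $\prod_j|\Delta_j|^{s_j}\ge|T|^2$. Then one can choose $s_j+O(1)$ points in each $\Delta_j$ so that their stabilizers $J_j\le L_j$ satisfy $T\cap\bigcap_j\phi_j(J_j)=1$.
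\end{thm}

\subsection{Alternating groups}

We need separating systems of subsets with prescribed sizes, and we begin with a fractional version.

\begin{lem}\label{fractional}
Let $m$ be sufficiently large, let $2\le h\le m$, and let $1\le k_j\le m/2$ for $j\in[u]$, all these being integers. If $\prod_j\binom m{k_j}\ge(mh/15)^m$, then there is a random subset of $[u]$ which takes each value with probability at most $1/h$ and contains each $j$ with probability at most $k_j/m$.
\end{lem}

\begin{proof}
Note that $2^u\ge h$. If the assertion fails, then by the separating hyperplane theorem there are weights $\theta_j>0$ such that $\sum_j\theta_jk_j/m$ is less than the average weight of the $h$ lightest subsets of $[u]$. Here a subset $w$ has weight $\theta(w)=\sum_{j\in w}\theta_j$. Scale so that the $h$th lightest subset has weight $1$, and call $w$ \emph{light} if $\theta(w)<1$. There are fewer than $h$ light sets. If $xh$ of them have weight at most $3/4$, then $\sum_j\theta_jk_j<m(1-x/4)$.

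Let $I=\{j:\theta_j<1\}$, and for $\lambda\ge m$ put $Z=\prod_{j\in I}(1+\lambda^{-\theta_j})$. We have $\binom m{k_j}\le\lambda^{\theta_jk_j}(1+\lambda^{-\theta_j})^m$ for $j\in I$, and $\binom m{k_j}\le\lambda^{\theta_jk_j}$ otherwise. Hence
\begin{equation}\label{eq:Z}
mh/15\le Z\lambda\,m^{-x/4}.
\end{equation}
Choose $w\subseteq I$ with probability $\lambda^{-\theta(w)}/Z$, so that its elements occur independently. Take the least $\lambda\ge m$ for which $w$ is light with probability at least $1/2$. Put $\xi=x+m^{-1/4}\le2$. We claim that $Z\lambda\le32\xi mh$.

If $\lambda=m$, then summing over the light sets gives $Z/2\le\xi h$, and the claim follows. Otherwise $w$ is light with probability exactly $1/2$. If $1/2\le\theta(w)<1$ has probability at least $1/4$, then
\[
Z/4\le xh\lambda^{-1/2}+h\lambda^{-3/4}\le\xi h\lambda^{-1/2},
\]
and $Z\lambda\le Z^2\lambda\le16\xi^2h^2$ gives the claim.

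In the remaining case $\theta(w)<1/2$ has probability at least $1/4$. Reveal the elements of $w$ in order of increasing weight. With probability $1/2$ the running weight reaches $1$, say at the element $j$. Given this, the later elements have total weight less than $1/2$ with probability at least $1/4$. Then the elements before $j$ form a light set. So do the others, because there are no later elements if $\theta_j\ge1/2$. Thus, with probability at least $1/8$, the set $w$ has weight at least $1$ and is a disjoint union of two light sets. Either one of these has weight at most $3/4$, or $\theta(w)>3/2$. Therefore
\[
Z/8\le xh^2\lambda^{-1}+h^2\lambda^{-3/2}\le\xi h^2\lambda^{-1},
\]
and the claim is proved.

Now \eqref{eq:Z} yields $1/480\le(x+m^{-1/4})m^{-x/4}=O(1/\log m)$, a contradiction.
\end{proof}

The exchange arguments in the next proof are standard for separating systems; compare \cite{Kat}.

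\begin{lem}\label{separate}
Let $m$ be sufficiently large, and let $[m]$ be partitioned into classes of size at most $h$, where $2\le h\le m$. Suppose that $1\le k_j\le m/2$ and $\prod_{j\in[u]}\binom m{k_j}^{s_j}\ge(mh/15)^m$. Then one can choose $s_j$ subsets of size $k_j$ for each $j$, and $2u$ further subsets of any prescribed sizes in $[1,m/2]$, which together separate any two points of the same class.
\end{lem}

\begin{proof}
Take disjoint index sets $I_j$ of sizes $s_j$. For classes $B$ and subsets $w$ of $\bigcup I_j$, consider the system
\[
0\le z_{B,w}\le1,\qquad\sum_wz_{B,w}=|B|,\qquad\sum_{B,w}z_{B,w}|w\cap I_j|\le s_jk_j.
\]
It has a solution by Lemma \ref{fractional}. If a vertex of the solution polytope has $f$ non-integral coordinates, involving $a$ classes, then $2a\le f\le a+u$, so $f\le2u$. Give the labels $w$ with $z_{B,w}=1$ to distinct points of $B$. At most $2u$ points remain, and each receives a new index of its own as its label. Let $A_i$ be the set of points whose label contains $i$. These sets separate points within classes, and $\sum_{i\in I_j}|A_i|\le s_jk_j$.

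Suppose that $|A_i|>k_j>|A_{i'}|$ with $i,i'\in I_j$. Then some point of $A_i\setminus A_{i'}$ can be moved from $A_i$ to $A_{i'}$ without creating two equal labels in a class. Otherwise, exchanging $i$ and $i'$ would define an injection from $A_i\setminus A_{i'}$ to $A_{i'}\setminus A_i$. So we may assume that no set exceeds its prescribed size. By the same reasoning a set of size less than $m/2$ can be enlarged by one point, and so we reach the prescribed sizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint} for $T=\alt(m)$]
Let $R$ be the product of the numbers $q_j^{s_j}$ over the indices of types (A2)--(A4). By Lemma \ref{props}(4), the points for these indices can be chosen to force every class of some partition to be fixed, the classes having size at most $h=\lceil m/R\rceil$. We are done if $h=1$. Otherwise $h\le2m/R$, so the indices of type (A1) satisfy
\[
\prod\binom m{k_j}^{s_j}\ge\frac{(m/e)^{2m}}{R^m}\ge(mh/15)^m.
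\]
Now apply Lemma \ref{separate}, taking two further subsets for each of these indices.
\end{proof}

\subsection{Classical groups}

Let $L$ be of one of the types (C1)--(C4). A tuple with stabilizer $J$ \emph{fixes} a subspace of $W$ if $T\cap\phi(J)$ leaves it invariant, and \emph{pins} it if $T\cap\phi(J)$ acts on it by scalars. The use of graphs of linear maps below is modeled on \cite[Section 3]{HLM}.

\begin{lem}\label{pin}
\begin{enumerate}
\item Every subspace $E$ with $\dim E<6k$ is pinned by a bounded tuple.
\item There is $\delta_0\in\Delta$ such that, for every subspace $Y$ of codimension at least $5k$, some pair $(\delta_0,\delta)$ fixes a $k$-subspace meeting $Y$ trivially.
\end{enumerate}
In case {\rm(C2)} the same holds for $W^*$.
\end{lem}

\begin{proof}
In (C3), we saw that a form $\kappa\in\Delta$ and one further form determine any given $\kappa$-singular vector. These vectors span $W$, and every vector is singular for some $\kappa$, so both parts follow. In (C2) and (C4) one point, together with the zero vector in the latter case, fixes any prescribed $k$-subspace. So it suffices to treat an isometry class $\Delta$ of $k$-subspaces. If $U\in\Delta$ and $S\le U^\perp$ is totally singular with $S\cap U=0$, then the graph of every linear map $U\to S$ lies in $\Delta$.

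(1) The space $E$ lies in the sum of two totally singular $6k$-spaces with non-zero intersection. Indeed, for a non-zero form, embed $E$ in a hyperbolic subspace of dimension $2\dim E$ and enlarge its two halves by a common subspace. So it suffices to pin a totally singular $6k$-space $S$.

Choose $U$ as above, and injective linear maps $f_i$ with $S=\bigoplus_{i=1}^6f_i(U)$. Put $\iota_0=\mathrm{id}_U$ and $\iota_i=\iota_0+f_i$, so that $U\oplus S=\bigoplus_{i=0}^6\iota_i(U)$. Let $\alpha_1,\alpha_2$ generate the algebra $\End(U)$. The images of the ten maps
\[
\iota_0,\dots,\iota_6,\qquad\sum_{i=0}^6(-1)^i\iota_i,\qquad\iota_0+(\iota_1-\iota_2)\alpha_j\quad(j=1,2)
\]
belong to $\Delta$. A linear map preserving the first eight images acts on all the $\iota_i(U)$ by the same matrix. If it preserves the last two, this matrix commutes with $\alpha_1$ and $\alpha_2$, and so is scalar.

(2) This is clear for the zero form. Otherwise take $U\in\Delta$ and a non-degenerate subspace $W'\le U^\perp$ of codimension $2k$ in $W$. Then $Y'=W'\cap(U+Y)$ has codimension at least $2k$ in $W'$. If $S\le W'$ is totally singular of dimension less than $k$, then $S^\perp\cap W'$ is spanned by singular vectors and is too large to lie in $S+Y'$. So we can build a totally singular $k$-space $S\le W'$ with $S\cap(U+Y)=0$. The graph of an isomorphism $U\to S$ meets $Y$ trivially.
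\end{proof}

\begin{proof}[Proof of Theorem \ref{joint} for classical $T$]
We have $|\Delta_j|\le r^{k_jd}$, except in (C2), where $|\Delta_j|\le r^{2k_jd}$. If $T$ is not linear, then $|T|^2\ge r^{d(d-2)}$ gives $\sum s_jk_j\ge d-2$. If $T$ is linear, then $|T|^2\ge r^{2d(d-2)}$, and each index belongs to $W$, to $W^*$, or in case (C2) to both. Keeping only the indices which belong to a suitable one of these modules, we again have $\sum s_jk_j\ge d-2$.

Let $k=\max k_j$. By Lemma \ref{pin}(2), with $s_j+1$ points of each $\Delta_j$ we can fix independent subspaces $U_1,\dots,U_a$, of dimension at most $k$, whose sum has codimension less than $5k$. Let $e_{i1},\dots,e_{ik}$ span $U_i$. Let $E$ be spanned by a complement to $\bigoplus U_i$ and the $k$ vectors $\sum_ie_{il}$. Pin $E$, using an index with $k_j=k$. A linear map which preserves each $U_i$ and is scalar on $E$ acts by the same scalar on every $e_{il}$, and hence on $W$.
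\end{proof}

\section{Groups with primitive orbits}

\subsection{Chief factors and Cartesian decompositions}

Fix a group $G$, acting on the left, and a chief series $1=G_0<G_1<\dots<G_l=G$. A \emph{factor} will mean a non-abelian quotient $X=G_j/G_{j-1}$. A normal subgroup $N$ \emph{covers} $X$ if $N\cap G_j$ maps onto $X$; otherwise it centralizes $X$. Since $X$ is perfect, taking commutators shows that an intersection of normal subgroups covering $X$ also covers $X$. A $G$-set \emph{sees} $X$ if its kernel does not cover $X$.

Let $\Pi$ be a transitive $G$-set, whose elements we call nodes. Suppose that $G$ acts on a disjoint union of sets $\Delta_\nu$, $\nu\in\Pi$, of size at least $2$, with $g\Delta_\nu=\Delta_{g\nu}$. We call the $G$-set $Y=\prod_\nu\Delta_\nu$ a \emph{bundle} over $\Pi$, with fibers $\Delta_\nu$. Its \emph{component} is the group induced by $G_\nu$ on $\Delta_\nu$. Choosing $s$ points of $Y$ amounts to choosing an $s$-tuple independently in each fiber. In particular, any subset of $\Pi$ can be recorded as the set of nodes at which two points of $Y$ agree.

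A subgroup $K$ is \emph{rigid} on $Y$ if $K_\nu$ acts trivially on $\Delta_\nu$ for every $\nu$. In that case $Y$ is $K$-isomorphic to the set of functions from $\Pi$ to a set of size $|\Delta_\nu|$.

A bundle is \emph{admissible} if its component is small or large. Every primitive $G$-set with more than one point is an admissible bundle, and so is every irreducible $G$-module over a prime field. For modules and affine actions, use a finest system of imprimitivity of the module. For twisted wreath type, the component lies in the holomorph of a simple group and has base size at most $3$. For the other types the O'Nan--Scott theorem \cite{LPS} provides a basic component.

\begin{lem}\label{frames}
Let $Y$ and $Z$ be bundles over $\Pi$, let $L$ be the component of $Z$, and let $\nu\in\Pi$. Let $\cX$ be the set of factors seen by $Z$ but not by $\Pi$.
\begin{enumerate}
\item For each $X\in\cX$ there is a $G_\nu$-orbit $\Sigma_X\subseteq\Lambda_X$ whose product is $G_\nu$-isomorphic to a chief factor of $L$. Distinct $X$ give distinct members of a chief series of $L$.
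\item Let $J\le G_\nu$ be the stabilizer of an $s$-tuple $y$ in the fiber of $Y$ at $\nu$. There are $s$ points of $Y$ whose stabilizer kills every $X\in\cX$ for which $J$ kills the corresponding chief factor of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be the kernel of $\Pi$, put $N_j=N\cap G_j$, and let $\rho:G_\nu\to L$ be the natural map.

(1) If $X=G_j/G_{j-1}\in\cX$, then $\rho(N_j)/\rho(N_{j-1})$ is a $G_\nu$-quotient of $X$. If it were trivial, then all $G$-conjugates of $N_j\cap\ker\rho$ would map onto $X$. They are normal in $N_j$, so their intersection would also map onto $X$. But this intersection acts trivially on $Z$, a contradiction. Let $\Sigma_X$ be any orbit of simple factors surviving in the quotient.

(2) Consider only the factors $X$ in question, and the $G$-set of pairs $(gy,S)$ with $g\in G$ and $S\in g\Sigma_X$. The stabilizer of such a pair induces a subgroup of $\aut(S)$ meeting $S$ trivially. Assign to each pair, $G$-equivariantly, an orbit $F(gy,S)$ of this subgroup on the set of orderings of the elements of $S$. As $\aut(S)$ acts freely on orderings, $F(gy,S)$ has trivial stabilizer in $S$. For each $S$ fix a system $\mathcal R_S$ of representatives for the $S$-orbits on sets of orderings.

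At each node $\mu=g\nu$ we can choose a translate $y_\mu$ of $y$ such that $F(y_\mu,S)\in\mathcal R_S$ for all $X$ and all $S\in g\Sigma_X$. To do this, go down the chief series. The group $N_j$ fixes $\mu$, induces all inner automorphisms of $G_j/G_{j-1}$ when this is in $\cX$, and centralizes the higher factors.

Suppose that $h$ fixes the resulting $s$ points of $Y$ and induces an inner automorphism of $S\in\Lambda_X$. Choose $\mu=g\nu$ with $S\in g\Sigma_X$. Both $F(y_\mu,S)$ and $hF(y_\mu,S)=F(y_{h\mu},S)$ lie in $\mathcal R_S$, so they are equal. Hence $h$ centralizes $S$.
\end{proof}

Let $H\le G$, let $T$ be non-abelian simple, and let $\phi:H\to\aut(T)$ satisfy $T\le\phi(H)$. We say that $\phi$ \emph{comes from} the factor $X$ if $H$ normalizes some $S\in\Lambda_X$ and $\phi$ is its action on $S$, under an isomorphism $S\cong T$. This need not happen, as $\sym(m-1)<\sym(m)$ shows. The same difficulty is central in \cite{DHM}. For twisted wreath products, part (2) below belongs to Baddeley's theory \cite{Bad}.

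\begin{lem}\label{extend}
Let $N$ be the core of $H$ in $G$.
\begin{enumerate}
\item If $\phi(N)\ne1$, then $\phi$ comes from a factor.
\item Suppose that $\phi(N)=1$ and that $\phi$ extends to no larger subgroup of $G$. Let $M/N$ be a minimal normal subgroup of $G/N$, and put $P=HM$. Then $P$ induces a quasiprimitive group on $P/H$, and $\phi$ is trivial on the kernel of this action.
\end{enumerate}
\end{lem}

\begin{proof}
The image of a normal subgroup of $H$ is either trivial or contains $T$.

(1) Take $j$ minimal with $\phi(N\cap G_j)\ne1$. This image is an $H$-quotient of $G_j/G_{j-1}$, so it equals $T$, and exactly one simple factor maps onto it.

(2) We may assume that $N=1$. Let $C$ be the core of $H$ in $P$. If $\phi(C)\ne1$, then by (1) the map $\phi$ is the action on a simple factor $S$ of a chief factor of $P$. The normal subgroup $M$ is a direct product of simple groups, so it normalizes $S$. Thus $\phi$ extends to $P$, a contradiction.

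If $C<D\nor P$, then $\phi(D\cap H)\ge T$, since otherwise $\phi$ extends to $HD$. No two such subgroups can commute modulo $C$, so $P/C$ has a unique minimal normal subgroup, and it is non-abelian. This must be the transitive subgroup $MC/C$.
\end{proof}

\subsection{A single bundle}

If $Y$ has a large component, we regard $\phi$ as a map on $G_\nu$. If it comes from $S\in\Lambda_X$, then $g\nu\mapsto gS$ defines a map $\Pi\to\Lambda_X$, so $Y$ is also a bundle over $\Lambda_X$. The number of nodes over $S$ plays the role of the linking factor of \cite{BS,DHM}.

\begin{prop}\label{level}
Let $Y$ be an admissible bundle over $\Pi$. There is a bounded tuple in $Y$ whose stabilizer $K$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $K$ is rigid on $Y$, and kills every factor seen by $Y$ but not by $\Pi$.
\item[(ii)] The component is large and $\phi$ comes from a factor $X$. For each $S\in\Lambda_X$, the group $N_K(S)$ fixes all nodes over $S$. Moreover $K$ kills every factor other than $X$ which is seen by $Y$ but not by $\Lambda_X$.
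\end{enumerate}
\end{prop}

\begin{proof}
All the required properties pass to subgroups, so we may obtain them from separate tuples. If the component is small, use a base in each fiber and Lemma \ref{frames}.

Let the component be large. By Lemmas \ref{props}(1) and \ref{frames} we can kill all factors seen by $Y$ but not by $\Pi$, with at most one exception. If there is an exception, then $\phi$ comes from it. Let $T_\mu$ be the copy of $T$ at the node $\mu$. By Lemma \ref{props}(3), the stabilizer of a bounded tuple $y$ at $\nu$ normalizes a point subgroup $R$ of $T_\nu$. We say that $gy$ \emph{displays} the point subgroup $gRg^{-1}$ of $T_{g\nu}$. Each node $\mu$ can display all the members of at least one $T_\mu$-class.

Case 1. The map $\phi$ comes from no factor.

Extend $\phi$ to a subgroup $H\ge G_\nu$ which is as large as possible. By Lemma \ref{extend}(1), part (2) of that lemma applies. The set $\Sigma=P/H$ is a block in the quotient $G/H$ of $\Pi$. We arrange that the stabilizer in $K$ of each translate of $\Sigma$ fixes that translate pointwise. Then every $K_\mu$ acts trivially on $T_\mu$, and Lemma \ref{props}(2), applied at each node, gives (i).

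A quasiprimitive group on $\Sigma$ either has a $4$-coloring with trivial stabilizer or contains $\alt(\Sigma)$, by \cite[Lemma 2.7]{DHM}. In the first case, color each block in this way, pull the coloring back to $\Pi$, and record it by four points of $Y$. In the second case $T=\alt(|\Sigma|-1)$, and a node over $a\in\Sigma$ can display any point of $\Sigma\setminus\{a\}$. Number the points of each block. Let the nodes over $a$ display $a-1$ for $a>1$, and let those over $1$ display $2$. The resulting directed graph on the block has no non-trivial automorphism.

Case 2. The map $\phi$ comes from a factor $X$, which we take to be the exceptional one if there is one.

We make choices over one $S\in\Lambda_X$, and transport them to the other members of $\Lambda_X$ by elements of $G$. Assign to each node over $S$ a class of point subgroups of $S$ that it can display. There are at most two classes, so two points of $Y$ record this assignment. Let $\nu_1,\dots,\nu_t$ be the nodes assigned to the class $\{R_1,\dots,R_e\}$. Let $\nu_j$ display the ordered pair $(R_{j-1},R_j)$ for $2\le j\le\min(t,e)$, and let the other nodes display $(R_1,R_1)$. Then $N_K(S)$ fixes $R_1$, and by induction it fixes $\nu_j$ and $R_j$ for $2\le j\le\min(t,e)$.

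If $t>e$ for some class, then $N_K(S)$ normalizes every member of that class. So $K$ kills $X$, and Lemma \ref{props}(2) gives (i). Otherwise $N_K(S)$ fixes all nodes over $S$. Lemma \ref{frames}, applied to $Y$ and $Z=\cP(\Pi)$ as bundles over $\Lambda_X$, then lets us kill every factor seen by $\Pi$ but not by $\Lambda_X$. This gives (ii).
\end{proof}

\subsection{Distributing the points}

We prove a relative form of Theorem \ref{main}, which will be needed again in Section 4.

\begin{thm}\label{engine}
There is a universal constant $c_1$ with the following property. Let $N\nor G$, let $\Omega_1,\dots,\Omega_k$ be admissible bundles, and let $x_i\ge0$. Let $\cX_0$ be the set of factors which are covered by $N$ and seen by some $\Omega_i$. Suppose that
\begin{equation}\label{eq:Hall}
\sum_{i:\ \Omega_i\text{ sees a member of }\cX}x_i\log|\Omega_i|\ \ge\ \sum_{X\in\cX}\log|X|
\qquad\text{for all }\cX\subseteq\cX_0.
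\end{equation}
Then one can choose $\lfloor2x_i+c_1\rfloor$ points in each $\Omega_i$ so that their common stabilizer in $N$ acts trivially on every $\Omega_i$.
\end{thm}

\begin{proof}
By the weighted form of Hall's theorem there are numbers $z_{iX}\ge0$, for $X\in\cX_0$, which vanish unless $\Omega_i$ sees $X$, such that
\[
\sum_iz_{iX}=\log|X|,\qquad\sum_Xz_{iX}\le x_i\log|\Omega_i|.
\]

\emph{Towers.} For each $i$ we define a tower of admissible bundles $Y_0=\Omega_i,Y_1,\dots$, called its levels. Given $Y_a$, a bundle over $\Pi_a$, fix a tuple as in Proposition \ref{level}. In case (i) put $\Pi_a'=\Pi_a$. In case (ii) put $\Pi_a'=\Lambda_X$, and say that the level is \emph{attached} to $X$. Stop if $|\Pi_a'|=1$. Otherwise let $Y_{a+1}=\cP(\Pi_a')$, viewed as a bundle over a system $\Pi_{a+1}$ of minimal non-singleton blocks in $\Pi_a'$. Since $\log|Y_{a+1}|\le|\Pi_a|\le2^{-a}|\Pi_0|$, we have
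\begin{equation}\label{eq:geom}
\sum_a\log|Y_a|\le3\log|\Omega_i|.
\end{equation}

A factor $X$ seen by $\Omega_i$ \emph{belongs} to exactly one level, in the sense that it is seen by $Y_a$ but not by $\Pi_a'$. If a level is attached to $X$, then $X$ belongs to it. If a level before that of $X$ is attached to $X'=G_j/G_{j-1}$, then $\Lambda_{X'}$ sees $X$. As $G_j$ acts trivially on $\Lambda_{X'}$, the factor $X'$ then lies below $X$ in the chief series.

\emph{Moving along a tower.} We choose points successively, writing $K$ for the stabilizer in $N$ of all the choices made so far. Each tower has a current level, and a stock of points of that level still to be chosen. Initially this is $\lfloor2x_i+c_1\rfloor$ points of $Y_0$.

On reaching a level, a tower spends the bounded tuple of Proposition \ref{level}. If the level is attached to $X$, the tower waits until $X$ has been treated as described below. At that time $K$ kills $X$, and the tower spends one more bounded tuple, given by Lemma \ref{props}(2) at each node. In either case $K$ is now rigid on $Y_a$ as a bundle over $\Pi_a'$.

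If $s$ points remain, then $Y_a^s$ contains a $K$-subset isomorphic to $Y_{a+1}^{s'}$, where
\[
s'=\lfloor s\log|Y_a|/\log|Y_{a+1}|\rfloor.
\]
The tower moves on with a stock of $s'$ points of $Y_{a+1}$. Any eventual choice of these corresponds to $s$ points of $Y_a$ with the same stabilizer in $K$.

\emph{Treating a factor.} We treat the factors from the bottom of the chief series upwards, advancing all towers as far as possible between these steps. When the turn of $X$ comes, every tower which sees $X$ has reached or passed the level to which $X$ belongs. There is nothing to do if no tower sees $X$. If $N$ does not cover $X$, or if one of these levels is not attached to $X$, then $K$ already kills $X$.

Otherwise every tower $i$ which sees $X$ is waiting at a level $Y^{(i)}$ attached to $X$. Put $s_i=\lceil2z_{iX}/\log|Y^{(i)}|\rceil$. For $S\in\Lambda_X$ we have
\[
\sum_i\ \sum_{\nu\text{ over }S}s_i\log|\Delta^{(i)}_\nu|
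=\frac1{|\Lambda_X|}\sum_is_i\log|Y^{(i)}|\ge2\log|S|.
\]
For each $S$, apply Theorem \ref{joint} to the components at all these nodes. This costs tower $i$ at most $s_i+O(1)$ points. Since $N_K(S)$ fixes all the nodes over $S$, the new group $K$ kills $X$.

\emph{Conclusion.} Give a stock of $s$ points of $Y_a$ the weight $s\log|Y_a|$. At each level the weight drops by $O(\log|Y_a|)$, together with at most $2z_{iX}$ if the level is attached to $X\in\cX_0$. By \eqref{eq:geom} the total drop is at most $(2x_i+O(1))\log|\Omega_i|$. So no stock runs out if $c_1$ is large enough.

At the end $K$ is rigid on every $Y_a$ over $\Pi_a'$, and the last $\Pi_a'$ is a single point. By downward induction $K$ acts trivially on every level, and in particular on $\Omega_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{linear}]
Discard the trivial orbits and those with $x_i=0$. By \eqref{eq:count}, the group remains faithful. Given a set $\cX$ of factors, let $M$ be the intersection of the kernels of those $\Omega_i$ which see no member of $\cX$. Then $M$ covers every member of $\cX$, so \eqref{eq:count} for $M$ implies \eqref{eq:Hall}. Theorem \ref{engine} with $N=G$ now gives Theorem \ref{main}.

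In Theorem \ref{linear}, the $N$-orbit of a vector $v$ lies in $v+[V,N]$, which gives the lower bound. Write $V$ as a direct sum of irreducible modules $V_i$ over the prime field. Then $[V,N]$ is the sum of those $V_i$ on which $N$ acts non-trivially. So \eqref{eq:count} holds with $\Omega_i=V_i$ and $x_i=\beta$. As above, we obtain $\lfloor2\beta+c_1\rfloor$ vectors in each $V_i$ with trivial common stabilizer. Adding corresponding vectors gives a base in $V$.
\end{proof}

\section{Intersections of maximal subgroups}

A $G$-set $Y$ \emph{dominates} a $G$-set $Z$ if every point stabilizer of $Z$ contains a point stabilizer of $Y$. This relation is transitive and compatible with direct products. To deduce Theorem \ref{maximal} from Theorem \ref{engine}, we show that a product of many different primitive $G$-sets dominates a product of many copies of a few admissible bundles.

\subsection{Almost simple groups}

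For each non-abelian simple group $T$ fix a prime $p$ dividing $|T|$. For large $T$, take the characteristic if $T$ is of Lie type, and a prime with $m/2<p<m$ if $T=\alt(m)$. Let $\syl(T)$ be the set of Sylow $p$-subgroups of $T$. Then $\log|T|=O(\log|\syl(T)|)$. Moreover, some $p$-subgroup with boundedly many generators lies in a unique Sylow $p$-subgroup. Indeed, take a regular unipotent element, a $p$-cycle, or a whole Sylow subgroup if $|T|$ is bounded.

\begin{lem}\label{support}
A primitive group $P$ of degree $n$ not containing $\alt(n)$ has at most $2^{O(s)}$ elements which move at most $s$ points.
\end{lem}

\begin{proof}
We may assume that $n$ is large. Non-identity elements move at least $\sqrt n/2$ points \cite{LSaxl}. By \cite[Theorem 1.1]{Mar} we have $|P|\le2^{\sqrt n}$, unless $P\le\sym(m)$ acts on pairs or $P\le\sym(m)\wr\sym(2)$ acts on $[m]^2$. In these cases an element moving $j$ of the $m$ or $2m$ underlying points moves at least $j(m-2)/2$ points. So the number in question is at most $(2m)^{2s/(m-2)}$.
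\end{proof}

The next lemma uses the probabilistic method of \cite{LS99}, which was adapted to tuples of subgroups in \cite{AMB}.

\begin{lem}\label{simple}
There is a universal constant $C$ with the following property. Let $T\le L\le\aut(T)$, and let $\Delta_j$ be $L$-sets. Suppose that each $\Delta_j$ is faithful and primitive, or is $\syl(T)$, or is an affine space over a module $V\ne0$ with $C_V(T)=0$. If $\prod_j\min(|\Delta_j|,|T|)\ge|T|^C$, then $L$ has a regular orbit on $\prod_j\Delta_j$.
\end{lem}

\begin{proof}
There are at least $C$ sets, all faithful, so we may assume that $T$ is large. It suffices to find a regular orbit of $T$. Indeed, two disjoint subfamilies then give stabilizers $A$ and $B$ meeting $T$ trivially. Let $n_0$ be the least index of a proper subgroup of $T$. For random $t\in T$, the probability that $A\cap B^t\ne1$ is at most $|\out(T)|^2/n_0$. This is less than $1$, because $|\out(T)|\le3\log n_0$ by \cite[Lemma 7.7]{GMP}.

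We divide the actions into boundedly many kinds, and may assume that all are of the same kind. Write $\fpr_j(g)$ for the proportion of points of $\Delta_j$ fixed by $g$. There is a regular orbit if $\sum_g\prod_j\fpr_j(g)<1$, where $g$ runs over the elements of prime order in $T$.

We note that $\sum_g|g^T|^{-a}<1$ for a universal constant $a$. For Lie type, the number of classes is at most a bounded power of $n_0$, by \cite{LP}. In $\alt(m)$, at most $m^s$ elements move $s$ points, and those of prime order have at least $m^{s/4}$ conjugates. It is therefore enough to have
\begin{equation}\label{eq:fpr}
\fpr_j(g)\le|\Delta_j|^{-\varepsilon\log|g^T|/\log|T|}
\end{equation}
for a universal $\varepsilon>0$.

\emph{Affine spaces.} Every element of $T$ is a product of $O(\log|T|/\log|g^T|)$ conjugates of $g$, by \cite{LSdiam}. As $T$ has two generators, it is generated by $O(\log|T|/\log|g^T|)$ conjugates of $g$. Since $C_V(T)=0$, this bounds $|V:C_V(g)|$ from below and gives \eqref{eq:fpr}.

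\emph{Transitive actions of groups of Lie type.} Let $n=|\Delta_j|$. Larsen and Tiep \cite[Theorem A]{LT} proved that $|\chi(g)|\le\chi(1)^{1-\gamma}$ for all irreducible characters $\chi$ of $T$, where $\gamma=c'\log|g^T|/\log|T|$ and $0<c'\le1$ is universal. The multiplicity of $\chi$ in the permutation character is at most $\chi(1)$, and $\sum_\chi\chi(1)^{-2}$ is bounded \cite{LSzeta}. Splitting the constituents at degree $n^{1/8}$ gives
\[
\fpr_j(g)\le O(n^{-1/2})+n^{-\gamma/8}.
\]
Now $n^{-\gamma/16}-n^{-\gamma/8}\ge n^{-1/8}\gamma(\ln n)/16$, and $1/\gamma=O(\log|T|)=O(\log^2n)$. Hence $\fpr_j(g)\le n^{-\gamma/16}$, which is \eqref{eq:fpr}.

\emph{Transitive actions of $\alt(m)$.} For subsets, apply Lemma \ref{separate} with $h=m$ to the largest third of the actions, using the others for the further subsets. For $\syl(T)$, take a $p$-cycle with support $B$, and two others whose supports each omit exactly one point of $B$, these two points being distinct. The intersection of the three Sylow normalizers fixes two points of $B$, and hence all of them. So six Sylow subgroups suffice. Partitions into $q$ parts, for each $q<(4e)^4$, form a kind of their own, to which \eqref{eq:HLM} applies.

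For the remaining actions we show that $\fpr_j(g)\le q_j^{-s/8}$ if $g$ moves $s$ points. Here $q_j$ is the number of parts for an action on partitions, and $q_j=m$ if the point stabilizer is primitive on $[m]$. This suffices, since $|\Delta_j|\le q_j^m$ lets us assume that $\prod q_j\ge m^{16}$. For primitive stabilizers the estimate follows from Lemma \ref{support}.

Consider partitions into $q$ parts of size $b$, and let $g$ have $u$ cycles of prime length $l$. We count permutations of this cycle type with one marked point in each cycle. Given the marked points, there are at least $(m/2e)^{s-u}$ ways to list the $s-u$ successive images. For a permutation preserving the partition, each image can be chosen in at most $b$ ways once its part is known. Its part is either the current one or is determined by earlier choices, except at $l-1$ steps for each cycle of parts. There are at most $u/b$ such cycles, and so at most $(s-u)/2$ exceptional steps. Allowing for the positions of these steps, there are at most $(2b\sqrt q)^{s-u}$ lists. Thus the fixed point ratio is at most $(4e/\sqrt q)^{s-u}\le q^{-s/8}$.
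\end{proof}

In particular, $\aut(T)$ has bounded base size on $\syl(T)$. The bound does not depend on $c_0$, so we may assume that this group is small.

\subsection{Non-affine actions}

For a factor $X$ put $\syl(X)=\prod_{T\in\Lambda_X}\syl(T)$. This is an admissible bundle with kernel $C_G(X)$, and $\log|\syl(X)|\le\log|X|=O(\log|\syl(X)|)$. Going down the chief series shows that $G$ is transitive on $\prod_{X\in\cX}\syl(X)$ for any set $\cX$ of factors. So a $G$-set dominates this product as soon as one of its point stabilizers fixes a point of the product.

In a non-affine primitive action of $G$ there are one or two minimal normal subgroups. We identify them with the factors to which they are $G$-isomorphic. By \cite{LPS} there are three possibilities.
\begin{enumerate}
\item[(P)] The socle is a factor $X$, and the action is a bundle over $\Lambda_X$ with primitive component $N_G(T)/C_G(T)$.
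\item[(T)] The socle is a factor $X$ acting regularly.
\item[(D)] The simple factors of the socle are partitioned into blocks of size at least $2$. A point stabilizer meets the socle in a product of full diagonal subgroups, one for each block.
\end{enumerate}
In each case the degree is at most the order of a minimal normal subgroup.

\begin{lem}\label{PT}
There is a universal constant $C$ such that every product of actions of types {\rm(P)} and {\rm(T)} with socle $X$, of total size at least $|X|^C$, dominates $\syl(X)$.
\end{lem}

\begin{proof}
We may assume that all the actions have the same type. It suffices to find a point stabilizer which is rigid on $\syl(X)$. For type (P), apply Lemma \ref{simple} in each fiber.

For type (T) we may assume that $C_G(X)=1$. A point stabilizer $M_i$ of the $i$th action $\Omega_i$ is a complement to $X$. It is faithful on $\Lambda_X$, and $N_{M_i}(T)$ induces all inner automorphisms of $T\in\Lambda_X$; see \cite{Bad,LPS}. This action on $T$ extends to no larger subgroup of $M_i$, since an extension would give a proper non-trivial $M_i$-invariant subgroup of $X$.

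Let $\Sigma\subseteq\Lambda_X$ be an orbit of a minimal normal subgroup of $G/X$. Write $X=X_\Sigma\times X'$, where $X_\Sigma$ is the product of the members of $\Sigma$. By Lemma \ref{extend}(2), the group $P$ induced on $\Sigma$ is quasiprimitive, and $T$ is a composition factor of its point stabilizer. Also the pointwise stabilizer $C_i$ of $\Sigma$ in $M_i$ centralizes $X_\Sigma$. Hence $C_G(X_\Sigma)=X'C_i$, and this group acts trivially on $\Omega_i/X'$ for every $i$.

Fix a point of $\Omega_1$. Each other $\Omega_i$ is a bundle over the translates of $\Sigma$, with fiber $\Omega_i/X'$, on which the stabilizer of $\Sigma$ in $M_1$ acts through $P$. An element moving $s$ points of $\Sigma$ fixes a proportion at most $|T|^{-s/2}$ of this fiber. We claim that $P$ has at most $|T|^{O(s)}$ such elements. Then $P$ has a regular orbit on the product of boundedly many fibers. Choosing a point of such an orbit over each translate of $\Sigma$ completes the proof.

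To prove the claim, let $P$ act faithfully and primitively on $a$ blocks of size $b\ge1$. By Lemma \ref{support} we may assume that it induces $\alt(a)$ or $\sym(a)$, with $a>60$. The number in question is then at most $a^{s/b}$. Either $b\ge a-1$, or a point stabilizer contains $\alt(a-1)$ and $T\cong\alt(a-1)$. In both cases $a\le|T|^b$.
\end{proof}

\begin{lem}\label{D}
There is a universal integer $C$ with the following property. Consider a family of actions of type {\rm(D)}, and let $\cX$ be the set of factors occurring in their socles. If each $X\in\cX$ occurs in at least $C$ of the socles, then the product of the family dominates $\prod_{X\in\cX}\syl(X)$.
\end{lem}

\begin{proof}
A point of the product determines compatible isomorphisms between the simple factors in each block of each action. For a simple factor $T$, let $H_T\le\aut(T)$ consist of the composites of these isomorphisms which start and end at $T$. The stabilizer of the point permutes the groups $H_T$. So it suffices to choose the point so that each $O_p(H_T\cap T)$ lies in a unique Sylow $p$-subgroup of $T$.

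Choose a spanning tree in each block of each action. Their union is a multigraph on $\bigcup_X\Lambda_X$ of minimum degree at least $C$. By changing the point, we can alter the isomorphisms along its edges independently by arbitrary inner automorphisms. It is enough to treat one vertex $T$ in each connected component. The component has $a\ge C-1$ fundamental cycles. They give generators $h_1,\dots,h_a$ of $H_T$, each of which can be chosen freely in a prescribed coset of $T$.

Let $B\le\out(T)$ be generated by these cosets. Like every subgroup of $\out(T)$, it has boundedly many generators. Let $Z$ be a $p$-subgroup with boundedly many generators lying in a unique $Q\in\syl(T)$. By the Frattini argument, some $H\le N_{\aut(T)}(Q)$ with boundedly many generators contains $Z$ and maps onto $B$. Gasch\"utz's lemma \cite{Gas} says that a generating $a$-tuple of a quotient of an $a$-generator group lifts to a generating tuple. So for large $C$ we can arrange that $H_T=H$. Then $Z\le O_p(H_T\cap T)\le Q$, as required.
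\end{proof}

\subsection{Affine actions}

The following reduction for first cohomology is well known; compare \cite{AG}.

\begin{lem}\label{cohom}
Let $V$ be an irreducible $G$-module over a prime field, put $H=G/C_G(V)$, and suppose that $H^1(H,V)\ne0$. Then $C_G(V)=C_G(X)$ for a factor $X$. Every affine $H$-space over $V$ is a bundle over $\Lambda_X$, whose fiber at $T$ is an affine space over $[V,T]$ on which $C_H(T)$ acts trivially.
\end{lem}

\begin{proof}
Suppose that commuting groups $A$ and $B$ act on a module $U$, that $C_U(A)=0$, and that $B$ has no trivial composition factor on $U$. Then $H^1(AB,U)$ embeds in $H^1(A,U)^B$. This is zero, since $H^1(A,U)$ is a $B$-subquotient of a power of $U$.

Let $X$ be a minimal normal subgroup of $H$. Restriction shows that $H^1(X,V)\ne0$. By the previous paragraph and Clifford's theorem, $X$ is non-abelian, and exactly one simple factor acts non-trivially on each irreducible $X$-summand. Thus $V=\bigoplus_T[V,T]$, which gives the bundle structure.

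By Shapiro's lemma $H^1(N_H(T),[V,T])\ne0$. The first paragraph, with $A=T$ and $B=C_H(T)$, shows that $C_H(T)$ is trivial on $[V,T]$. In particular $C_H(X)=1$. On the fiber at $T$, the group $C_H(T)$ acts by translations commuting with $T$, and so trivially.
\end{proof}

Consider a family of such affine spaces, over possibly different modules but with the same $X$. If $\prod\min(|\Omega|,|X|)\ge|X|^C$, then Lemma \ref{simple} gives a point whose stabilizer $K$ is rigid on $\syl(X)$. The group $K$ is then rigid on every other such affine space. So it has a fixed point there, and the space is $K$-isomorphic to its module. Using a minimal subfamily which satisfies the inequality, or the whole family if there is none, we obtain the following.

\begin{lem}\label{linearize}
From such a family one can discard members with
\[
\sum\log|\Omega|=O(\log|X|+\max\log|V|)
\]
so that the product of the whole family dominates the product of the modules of the remaining members.\qed
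\end{lem}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Put $\Omega_i=G/M_i$. Choose a normal subgroup $N$ which is minimal among those that are stabilizers of a point in the product of some subfamily of the $\Omega_i$. The empty subfamily, giving $G$, is allowed. Suppose that $N\ne1$. Let $I$ be the set of $i$ for which $N$ acts non-trivially on $\Omega_i$. None of these actions has been used, and
\[
w:=\sum_{i\in I}\log|\Omega_i|\ge c\log|N|.
\]
For a contradiction, it suffices to find a non-empty $I'\subseteq I$ and a point of $\prod_{i\in I'}\Omega_i$ whose stabilizer in $N$ acts trivially on this product.

If $N$ induces a regular group on some $\Omega_i$, take $I'=\{i\}$. So assume that it does not. Then, for $i\in I$, the group $N$ covers each factor $X$ in the socle of a non-affine $\Omega_i$. It acts non-trivially on the socle $V$ of an affine $\Omega_i$, and hence covers all the $\delta_V\ge1$ quotients of the chief series which are isomorphic to $V$. Summing over the distinct $X$ and $V$ that arise, including the factors from Lemma \ref{cohom}, we get
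\begin{equation}\label{eq:budget}
\sum_X\log|X|+\sum_V\delta_V\log|V|\le\log|N|.
\end{equation}
We now replace the $\Omega_i$, $i\in I$, by copies of the sets $\syl(X)$ and $V$, which we call \emph{models}.

\emph{Types {\rm(P)} and {\rm(T)}.} Group the actions with socle $X$ into products of size between $|X|^C$ and $|X|^{C+1}$, leaving a product of size less than $|X|^C$. By Lemma \ref{PT}, each group dominates one copy of $\syl(X)$.

\emph{Type {\rm(D)}.} Regard these actions as the edges and loops of a multigraph on the factors. Adjacent factors have equal order. Repeatedly remove a minimal non-empty set of $e$ edges spanning $v$ vertices with $e\ge Cv$. Such a set is connected, has $e=Cv$, and has at least $C$ edges at each of its vertices. By Lemma \ref{D} it dominates one copy of $\syl(X)$ for each of its vertices. In the end, each original component with $v$ vertices retains fewer than $Cv$ edges.

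\emph{Affine type.} Suppose that $a$ of the actions have socle $V$. They define $a$ classes in $H^1(G,V)$. These restrict to elements of $\operatorname{Hom}_G(C_G(V),V)$, which has dimension at most $\delta_V$ over $\End_G(V)$. Taking linear combinations, we map the product of these actions equivariantly onto a product of at least $a-\delta_V$ affine spaces over $V$ on which $C_G(V)$ acts trivially. If $H^1(G/C_G(V),V)=0$, these are copies of $V$. To the others we apply Lemma \ref{linearize}, once for each $X$.

Let $a_Y$ be the number of copies of the model $Y$ so obtained. By \eqref{eq:budget}, for a universal $\varepsilon>0$ we have
\[
\sum_Ya_Y\log|Y|\ge\varepsilon w-O(\log|N|),\qquad\sum_Y\log|Y|\le\log|N|.
\]
Keep the models with $a_Y>c_1$, and put $x_Y=(a_Y-c_1)/2$. If $c$ is large enough, then $\sum_Yx_Y\log|Y|\ge\log|N|$.

For a set $\mathcal F$ of these models, let $\cX(\mathcal F)$ be the set of factors which are covered by $N$ and seen by a member of $\mathcal F$. Choose $\mathcal F$ minimal among the non-empty sets satisfying
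\[
\sum_{Y\in\mathcal F}x_Y\log|Y|\ge\sum_{X\in\cX(\mathcal F)}\log|X|.
\]
Then $\mathcal F$ satisfies \eqref{eq:Hall}. Indeed, if some $\cX$ violated it, then deleting the models which see a member of $\cX$ would leave a smaller non-empty set satisfying the displayed inequality. By Theorem \ref{engine}, some point of $\prod_{Y\in\mathcal F}Y^{a_Y}$ has a stabilizer in $N$ which acts trivially on every $Y\in\mathcal F$.

Join two indices in $I$ if the corresponding primitive groups have minimal normal subgroups with the same centralizer in $G$. The kernel of each model is such a centralizer, and all copies of the model were obtained from the corresponding connected component of this graph. Let $I'$ be the union of the components belonging to members of $\mathcal F$. By domination, some point of $\prod_{i\in I'}\Omega_i$ has a stabilizer $K$ in $N$ which acts trivially on every $Y\in\mathcal F$.

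In a primitive group, an element which fixes a point and centralizes a minimal normal subgroup is trivial. Applying this along the edges of the graph shows that $K$ acts trivially on $\Omega_i$ for every $i\in I'$. This is the required contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMB} M. Anagnostopoulou-Merkouri and T. C. Burness, On the regularity number of a finite group and other base-related invariants, arXiv:2405.15300.

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.

\bibitem{Bad} R. W. Baddeley, Primitive permutation groups with a regular non-abelian normal subgroup, \emph{Proc. London Math. Soc.} 67 (1993), 547--595.

\bibitem{Ben} C. Benbenishty, \emph{On actions of primitive groups}, Ph.D. thesis, Hebrew University, 2005.

\bibitem{BS} T. C. Burness and \'A. Seress, On Pyber's base size conjecture, \emph{Trans. Amer. Math. Soc.} 367 (2015), 5633--5651.

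\bibitem{DHM} H. Duyan, Z. Halasi and A. Mar\'oti, A proof of Pyber's base size conjecture, \emph{Adv. Math.} 331 (2018), 720--747.

\bibitem{Faw} J. B. Fawcett, The base size of a primitive diagonal group, \emph{J. Algebra} 375 (2013), 302--321.

\bibitem{Gas} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem, \emph{Math. Nachr.} 14 (1955), 249--252.

\bibitem{GSS} D. Gluck, \'A. Seress and A. Shalev, Bases for primitive permutation groups and a conjecture of Babai, \emph{J. Algebra} 199 (1998), 367--378.

\bibitem{GMP} R. M. Guralnick, A. Mar\'oti and L. Pyber, Normalizers of primitive permutation groups, \emph{Adv. Math.} 310 (2017), 1017--1063.

\bibitem{HLM} Z. Halasi, M. W. Liebeck and A. Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, \emph{J. Algebra} 521 (2019), 16--43.

\bibitem{Kat} G. Katona, On separating systems of a finite set, \emph{J. Combin. Theory} 1 (1966), 174--194.

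\bibitem{LT} M. Larsen and P. H. Tiep, Uniform character bounds for finite classical groups, \emph{Ann. of Math.} 200 (2024), 1--70.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc.} 44 (1988), 389--396.

\bibitem{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \emph{J. Algebra} 198 (1997), 538--562.

\bibitem{LSaxl} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \emph{Proc. London Math. Soc.} 63 (1991), 266--314.

\bibitem{LS99} M. W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, \emph{J. Amer. Math. Soc.} 12 (1999), 497--520.

\bibitem{LSdiam} M. W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, \emph{Ann. of Math.} 154 (2001), 383--406.

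\bibitem{LS1} M. W. Liebeck and A. Shalev, Bases of primitive linear groups, \emph{J. Algebra} 252 (2002), 95--113.

\bibitem{LSzeta} M. W. Liebeck and A. Shalev, Fuchsian groups, finite simple groups and representation varieties, \emph{Invent. Math.} 159 (2005), 317--367.

\bibitem{LS2} M. W. Liebeck and A. Shalev, Bases of primitive linear groups II, \emph{J. Algebra} 403 (2014), 223--228.

\bibitem{Mar} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{Pyber} L. Pyber, Asymptotic results for permutation groups, in \emph{Groups and computation}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 11 (1993), 197--219.

\end{thebibliography}

\end{document}
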